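\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\dd}{\,\mathrm{d}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
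\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Minimal energies for the chordal product]{Minimal Riesz and logarithmic energies\\ for the chordal product on Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Riesz and logarithmic energies defined by the product of the sines of the principal angles on real and complex Grassmannians. They include the union bound used to design Grassmannian codes. We determine the exponents for which the uniform measure is optimal and, for all of them, the exact order of the next-order term of the minimal energy. We also find the leading term at the critical exponent and the order of growth beyond it. In rank at least two, no projection determinantal point process with uniform intensity attains these bounds. We attain them with a point process built from a division algebra. For small exponents, the equilibrium measures are the Hopf fibrations whenever these exist. On $\operatorname{Gr}_{2,4}$ our results cover every exponent and, combined with the recent universal optimality of the hexagonal lattice, give the exact next-order constants in the whole integrable range.
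\end{abstract}

\maketitle

\section{Introduction}

Much of the interest in distributing points on a Grassmannian comes from coding theory. In noncoherent communication a message is a subspace, and two messages are easily confused as soon as the subspaces nearly share one direction, even if they are far apart. The energy that governs this problem is therefore singular along a Schubert variety, and not only on the diagonal. In this paper we determine the asymptotic behavior of its minimum. The answer differs from that for kernels given by a distance, both in the exponents and in the configurations that attain them.

\subsection{The Grassmann manifold and the chordal product}

Let $\F$ be $\R$ or $\C$, and let $\beta=\dim_\R\F$. We write $\Gr=\Gr_{m,d}(\F)$ for the set of $m$-dimensional subspaces of $\F^d$ and $\sigma$ for its invariant probability measure, which we call uniform. A subspace is identified with its orthogonal projector. Throughout the paper,
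\begin{equation}\label{eq:parameters}
r=d-m\ge m\ge2,\qquad \kappa=\beta(r-m+1),\qquad n=\beta r .
\end{equation}
Thus $n$ is the real codimension of a subspace in $\F^d$, while $\kappa<n$ is the codimension in $\Gr$ of the set of subspaces that meet a given one nontrivially.

Let $\theta_1\le\dots\le\theta_m$ be the principal angles between $P,Q\in\Gr$, and put $x_i=\sin\theta_i$. The \emph{chordal product} of $P$ and $Q$ is
\[
\Delta(P,Q)=x_1x_2\cdots x_m=\det(I-PQ)^{1/2}.
\]
It vanishes exactly when $P\cap Q\ne0$. For independent uniform $P$ and $Q$, the vector $x$ has density
\begin{equation}\label{eq:density}
c_0\prod_{i}x_i^{\kappa-1}(1-x_i^2)^{\beta/2-1}\prod_{i<j}(x_j^2-x_i^2)^\beta,\qquad 0<x_1<\dots<x_m<1,
\end{equation}
and $\Delta^2$ is distributed as a product of independent beta variables with parameters $(\beta(r-i+1)/2,\beta m/2)$, $1\le i\le m$; see \cite{Muirhead,Forrester}.

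\subsection{Energies on the Grassmann manifold}

For $s>0$, a configuration $\omega_N=\{P_1,\dots,P_N\}$ and a probability measure $\mu$ on $\Gr$, set
\[
E_s(\omega_N)=\sum_{i\ne j}\Delta(P_i,P_j)^{-s},\qquad I_s[\mu]=\iint\Delta^{-s}\dd\mu\dd\mu .
\]
The case $s=\log$ corresponds to the kernel $-\log\Delta$. We denote the respective minima by $\cE_s(N)$ and $W_s$, and we call $\mu$ an \emph{equilibrium measure} if $I_s[\mu]=W_s$. By \cite[Theorem 4.2.2]{BHS}, $\cE_s(N)/N^2\to W_s$, and every weak$^*$ limit of the normalized counting measures of minimizers is an equilibrium measure. The energy $I_s[\sigma]$ is finite if and only if $s<\kappa$, and then
\begin{equation}\label{eq:Isigma}
I_s[\sigma]=\prod_{i=1}^m\frac{\Gamma\bigl(\frac{\beta(r-i+1)-s}{2}\bigr)\,\Gamma\bigl(\frac{\beta(d-i+1)}{2}\bigr)}{\Gamma\bigl(\frac{\beta(r-i+1)}{2}\bigr)\,\Gamma\bigl(\frac{\beta(d-i+1)-s}{2}\bigr)}.
\end{equation}
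We put $A=\lim_{s\uparrow\kappa}(\kappa-s)I_s[\sigma]\in(0,\infty)$.

For $m=1$ the function $\Delta$ is the chordal distance on a projective space, and the next-order term of the minimal energy has order $N^{1+s/n}$ \cite{ADGMS}. That problem has two natural extensions to higher rank. The first uses the chordal distance $(x_1^2+\dots+x_m^2)^{1/2}$. Etayo and L\'opez-G\'omez \cite{ELG} treated it on $\Gr_{2,4}(\R)$. They showed that $\sigma$ is the equilibrium measure, and they found the order of the next term by linear programming and determinantal point processes. Beltr\'an, Giannitsi, Hardin and Matzke \cite{BGHM} have extended these two conclusions to all compact homogeneous submanifolds of Euclidean space.

The second extension uses $\Delta$, and it is the one that arises in communications. With $m$ transmit antennas, $k$ receive antennas and coherence time $d$, the union bound for the error probability of a code $\omega_N\subset\Gr_{m,d}(\C)$ is proportional, at high signal-to-noise ratio, to $E_{2k}(\omega_N)/N$. Codes are designed by minimizing this energy numerically \cite{MBV,Cuevas}. \'Alvarez-Vizoso et al.\ \cite{AV} derived bounds for it, and for the least chordal product in a code, from the distribution of $\Delta$. On the algebraic side, Vehkalahti, Lu and Luzzi \cite{VLL,LV} estimated sums of inverse determinants over orders of division algebras in terms of unit groups and zeta functions. We are not aware of matching upper and lower bounds for $\cE_s(N)$ in any case with $m\ge2$. The methods of \cite{ELG,BGHM} do not give them, because they rely on the singularity being confined to the diagonal.

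\subsection{Hopf fibrations}\label{sec:hopf}

Two subspaces are \emph{isoclinic} if all their principal angles are equal. Write $S(P)$ for the unit sphere of $P$, with its uniform probability measure $\mathrm{d}u$. Suppose that the spheres of a family of pairwise isoclinic elements of $\Gr$ partition $S(\F^d)$. The image on $\Gr$ of the uniform measure of $S(\F^d)$ is then called a \emph{Hopf measure}. Such partitions are exactly the Hopf fibrations \cite{GWZ}. We say that $\Gr$ is of \emph{Hopf type} in the following cases:
\begin{itemize}
\item $\Gr_{2,2k}(\R)$, which contains the set $\cB=\mathbb{CP}^{k-1}$ of complex lines;
\item $\Gr_{4,4k}(\R)$ and $\Gr_{2,2k}(\C)$, which contain the set $\cB=\mathbb{HP}^{k-1}$ of quaternionic lines;
\item $\Gr_{8,16}(\R)$, which contains the set $\cB=\mathbb{S}^8$ of octonionic lines.
\end{itemize}
In each case $\cB$ is a compact two-point homogeneous space of dimension $n$, whose geodesic distance is the common principal angle $\theta$. Its normalized volume $\sigma_\cB$ is a Hopf measure, and its total volume is
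\[
V=\pi^{n/2}\,\Gamma(\beta m/2)/\Gamma(\beta d/2).
\]
Under $\sigma_\cB\otimes\sigma_\cB$, the variable $t=\sin^2\theta$ has the beta law $\fb$ with parameters $(n/2,\beta m/2)$. This is also the law of $|Q^\perp u|^2$ for fixed $Q$ and uniform $u\in S(\F^d)$. On $\cB$ we have $\Delta=t^{m/2}$.

\subsection{Zonal polynomials}\label{sec:zonal}

Let $\tau=(\tau_1\ge\dots\ge\tau_m\ge0)$ be a partition and let $(a)_\tau=\prod_i(a-\beta(i-1)/2)_{\tau_i}$. We denote by $C_\tau$ the zonal polynomials over $\F$, normalized by $\sum_{|\tau|=k}C_\tau=\tr^k$. They are homogeneous symmetric polynomials in the eigenvalues of a matrix, with nonnegative coefficients. In particular $C_\tau(PQ)\ge0$. We need the following facts; see \cite[Chapters XI and XII]{FK} and \cite[Chapter 7]{Muirhead}.

First, for $z\ge0$ with $z\cos^2\theta_1<1$,
\begin{equation}\label{eq:binomial}
\prod_{i=1}^m(1-z\cos^2\theta_i)^{-s/2}=\sum_\tau\frac{(s/2)_\tau}{|\tau|!}\,z^{|\tau|}C_\tau(PQ).
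\end{equation}
All the coefficients are nonnegative when $s$ lies in the \emph{Wallach set}
\[
\cW=\{\beta,2\beta,\dots,(m-1)\beta\}\cup\bigl((m-1)\beta,\infty\bigr).
\]
In that case \eqref{eq:binomial} holds at $z=1$ for all $P,Q$, by monotone convergence. Note that $\kappa\in\cW$.

Second, the kernel $C_\tau(PQ)$ is positive definite, being the reproducing kernel of a space of polynomials on Hermitian matrices. Its mean is
\begin{equation}\label{eq:mean}
\int C_\tau(PQ)\dd\sigma(Q)=\frac{C_\tau(I_m)}{D_\tau},\qquad D_\tau=\frac{C_\tau(I_d)}{C_\tau(I_m)}=\frac{(\beta d/2)_\tau}{(\beta m/2)_\tau}.
\end{equation}
Third,
\begin{equation}\label{eq:identity}
\frac{C_\tau(I_m)}{|\tau|!}=\frac{d_\tau}{(1+\beta(m-1)/2)_\tau},\qquad d_\tau\asymp\prod_{i<j}(1+\tau_i-\tau_j)^\beta .
\end{equation}
Here $d_\tau$ is the dimension of the representation $2\tau$ of $\mathrm{GL}_m$ if $\F=\R$, and the squared dimension of the representation $\tau$ if $\F=\C$.

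\subsection{Notation}

We write $f\lesssim g$ if $f\le Cg$ for a positive constant $C$, and $f\asymp g$ if $f\lesssim g\lesssim f$. Constants may depend on $\F,m,d,s$ and on auxiliary parameters that have been fixed, but never on $N$. Positive definiteness is meant in the weak sense. A double integral in which no measure is shown is taken with respect to $\sigma\otimes\sigma$.

\section{Main results}\label{sec:main}

We begin with the continuous problem. Unlike for the chordal distance, the uniform measure is not always optimal.

\begin{theorem}\label{thm:continuous}
\leavevmode
\begin{enumerate}
\item[(a)] For $0<s<\kappa$, the measure $\sigma$ is an equilibrium measure if and only if $s\in\cW$. It is the only one if moreover $s>(m-1)\beta$. It is not an equilibrium measure for $s=\log$.
\item[(b)] Let $\Gr$ be of Hopf type, and let $0<s<\beta$ or $s=\log$. Then the equilibrium measures are exactly the Hopf measures, and
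\[
W_s=\frac{\Gamma(\frac{n-ms}2)\,\Gamma(\frac{\beta d}2)}{\Gamma(\frac n2)\,\Gamma(\frac{\beta d-ms}2)},\qquad W_{\log}=-\frac m2\int_0^1\log t\dd\fb(t).
\]
\end{enumerate}
\end{theorem}

Part (a) is close to known results. It rests on Gindikin's theorem, and the spectrum of the operator with kernel $\Delta^{-s}$ was computed by Zhang \cite{Zhang}. Part (b) implies that, for small exponents, minimizers concentrate along subsequences on a submanifold of dimension $n$, although $\Gr$ has dimension $mn$.

The next theorem holds on every Grassmannian. Since $\cW$ contains all positive multiples of $\beta$, it covers the union bound for every number of receive antennas.

\begin{theorem}\label{thm:discrete}
As $N\to\infty$, the following hold.
\begin{enumerate}
\item[(a)] If $s<\kappa$ and $s\in\cW$, there are constants $C_s,C_s'>0$ such that
\[
-C_sN^{2-(\kappa-s)/n}\le\cE_s(N)-I_s[\sigma]N^2\le-C_s'N^{2-(\kappa-s)/n}.
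\]
\item[(b)] At the critical exponent,
\[
\cE_\kappa(N)=\frac An\,N^2\log N+O(N^2).
\]
\item[(c)] If $s>\kappa$, then $\cE_s(N)\asymp N^{2+(s-\kappa)/n}$.
\end{enumerate}
\end{theorem}

In the Hopf range we obtain the order of the next term in general, and its exact value on eight Grassmannians. For $n=2,8,24$, let $\Lambda_n$ be the hexagonal, $E_8$ and Leech lattice, respectively, scaled to covolume one. Let $\zeta_\Lambda(p)$ be the analytic continuation of $\sum_{x\in\Lambda\setminus0}|x|^{-p}$.

\begin{theorem}\label{thm:hopf}
Let $\Gr$ be of Hopf type and let $0<s<\beta$. As $N\to\infty$,
\[
W_sN^2-\cE_s(N)\asymp N^{1+ms/n},\qquad \cE_{\log}(N)=W_{\log}N^2-\frac mnN\log N+O(N).
\]
If $n\in\{2,8,24\}$, then
\begin{equation}\label{eq:exact}
\cE_s(N)=W_sN^2+\frac{\zeta_{\Lambda_n}(ms)}{V^{ms/n}}\,N^{1+ms/n}+o(N^{1+ms/n}).
\end{equation}
\end{theorem}

The lower bound in \eqref{eq:exact} uses the auxiliary functions recalled in Proposition \ref{prop:magic}. For $n=8,24$ they come from \cite{CKMRV}, and for $n=2$ from the computer-assisted preprint \cite{OpenAI}. That preprint is needed only for \eqref{eq:exact} with $n=2$ and for the last coefficient in each of the first two lines below.

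\begin{theorem}\label{thm:G24}
On $\Gr_{2,4}(\R)$, as $N\to\infty$,
\begin{align*}
\cE_{\log}(N)&=N^2-N\log N+N\log\frac{8\pi^3}{3\,\Gamma(1/3)^6}+o(N),\\
\cE_s(N)&=\frac{N^2}{1-s}+6\Bigl(\frac{\sqrt3}{2\pi}\Bigr)^{s}\zeta(s)L(s,\chi_{-3})\,N^{1+s}+o(N^{1+s}),&&0<s<1,\\
\cE_1(N)&=N^2\log N+O(N^2),\\
\cE_s(N)&\asymp N^{(3+s)/2},&&s>1.
\end{align*}
\end{theorem}

Thus $\Gr_{2,4}(\R)$ has a transition at $s=1$. Below it, complex lines in $\C^2$ are optimal to the precision shown. Above it, $N$ complex lines have energy at least of order $N^{1+s}$, the order of the minimal Riesz $2s$-energy on $\mathbb{S}^2$, and arithmetic configurations are better by a power of $N$.

The lower bounds in Theorem \ref{thm:discrete} come from applying an inequality of Welch type \cite{Welch} to each term of \eqref{eq:binomial} separately. Those in Theorem \ref{thm:hopf} come from a transfer principle: for $s\le\beta$, every linear programming bound on $\cB$ remains valid on all of $\Gr$.

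For the upper bounds in Theorem \ref{thm:discrete}, the usual random constructions fail. The following statement applies to jittered sampling and to the harmonic ensemble of \cite{ELG}.

\begin{proposition}\label{prop:dpp}
Let $\omega_N$ be sampled from a determinantal point process on $(\Gr,\sigma)$ whose kernel is an orthogonal projection of rank $N$ with constant diagonal. Then, for large $N$,
\[
\Ex[E_s(\omega_N)]\ge
\begin{cases}
I_s[\sigma]N^2-CN^{2-(\kappa-s)/\kappa},&0<s<\kappa,\\
(A/\kappa)N^2\log N-CN^2,&s=\kappa,\\
cN^{2+(s-\kappa)/\kappa},&s>\kappa,
\end{cases}
\]
where $c,C>0$ do not depend on the kernel.
\end{proposition}

Since $\kappa<n$, these processes miss all three estimates of Theorem \ref{thm:discrete}. We replace them by an \emph{arithmetic ensemble}, obtained by moving a maximal order of a division algebra at random and thinning it. Its intensity is exactly uniform, and its pair intensity can be computed. The next-order coefficient of its energy is a multiple of a value of the zeta function of the algebra inside the critical strip, and we show that this coefficient is negative.

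For $m=2$ and even $d$, over both fields, our results cover every $s>0$ and $s=\log$. In general we do not determine the equilibrium measure when $s<\kappa$ lies outside $\cW$ and outside the range of Theorem \ref{thm:continuous}(b). Nor do we prove that the constants in Theorem \ref{thm:discrete}(a) and (c) can be replaced by limits.

\subsection{Structure of the paper}

Theorem \ref{thm:continuous} is proved in Section \ref{sec:continuous}. Section \ref{sec:lower} contains all the lower bounds, including Proposition \ref{prop:dpp}. The upper bounds in the Hopf range are obtained in Section \ref{sec:upperhopf}. We construct the arithmetic ensemble in Section \ref{sec:ensemble} and estimate its energy in Section \ref{sec:energy}, which completes the proofs. Three elementary lemmas are postponed to Section \ref{sec:auxiliary}, and Appendix \ref{app} states the results on lattices and division algebras that we quote.

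\section{Minimizers of the continuous energies}\label{sec:continuous}

For a function $f$ on $[0,1]$, define
\[
\cT f(P,Q)=\int_{S(P)}f(|Q^\perp u|^2)\dd u=\int_{S(\F^m)}f\Bigl(\sum_ix_i^2|u_i|^2\Bigr)\dd u .
\]
This kernel is symmetric, and it equals $f(\sin^2\theta)$ on isoclinic pairs. Put $f_s(t)=t^{-ms/2}$ and $f_{\log}(t)=-\frac m2\log t$.

\begin{lemma}\label{lem:jensen}
We have $\Delta^{-s}\ge\cT f_s$ for $0<s\le\beta$, and $-\log\Delta\ge\cT f_{\log}$. If $s<\beta$ or $s=\log$, and $\Delta(P,Q)>0$, equality holds if and only if $P$ and $Q$ are isoclinic.
\end{lemma}

\begin{proof}
We may assume $\Delta>0$. Computing the volume of the ellipsoid $\{\sum x_i^2|u_i|^2\le1\}\subset\F^m$ in polar coordinates gives
\[
\int_{S(P)}|Q^\perp u|^{-\beta m}\dd u=\Delta^{-\beta}.
\]
Apply Jensen's inequality to the concave functions $y^{s/\beta}$ and $\log y$. When the function is strictly concave, equality means that $|Q^\perp u|$ is constant on $S(P)$.
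\end{proof}

\begin{proposition}\label{prop:transfer}
Let $\Gr$ be of Hopf type, and let $f\in C[0,1]$ be such that $f(\sin^2\theta)$ is positive definite on $\cB$. Then $\cT f-\int f\dd\fb$ is positive definite on $\Gr$.
\end{proposition}

\begin{proof}
Let $\phi_k$ be the orthogonal polynomials of $\fb$, normalized by $\phi_k(0)=1$. They are the zonal spherical functions of $\cB$. Hence $f=\sum_k\hat f_k\phi_k$ uniformly, with $\hat f_k\ge0$ and $\hat f_0=\int f\dd\fb$ \cite{Gangolli}. It suffices to show that each $\cT\phi_k$ is positive definite.

Regard $\F^d$ as a real Euclidean space, and let $H$ be the space of spherical harmonics of degree $2k$. Fix $Q$. On the sphere, a polynomial invariant under the real group $\mathrm O(Q)\times\mathrm O(Q^\perp)$ is a polynomial in $|Q^\perp u|^2$. Averaging over this group shows that $\Phi_Q(u)=\phi_k(|Q^\perp u|^2)$ is orthogonal to all polynomials of degree less than $2k$. So $\Phi_Q\in H$, and it spans the invariant elements of $H$.

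Let $R_Q\in H$ represent the functional $g\mapsto\int_{S(Q)}g\dd u$ on $H$. It is invariant and $\langle\Phi_Q,R_Q\rangle=\phi_k(0)=1$. Therefore $\Phi_Q=\|\Phi_Q\|^2R_Q$, where the norm does not depend on $Q$. Thus
\[
\cT\phi_k(P,Q)=\langle\Phi_Q,R_P\rangle=\|\Phi_Q\|^2\langle R_Q,R_P\rangle
\]
is positive definite.
\end{proof}

\subsection{Proof of Theorem \ref{thm:continuous}}

(a) The kernel $C_\tau(PQ)$ is positive definite and its $\sigma$-potential is constant. Hence, for every probability measure $\mu$,
\begin{equation}\label{eq:welchmeasure}
\iint C_\tau(PQ)\dd\mu\dd\mu-\frac{C_\tau(I_m)}{D_\tau}=\iint C_\tau(PQ)\dd(\mu-\sigma)\dd(\mu-\sigma)\ge0 .
\end{equation}
If $s\in\cW$, summing by means of \eqref{eq:binomial} gives $I_s[\mu]\ge I_s[\sigma]$. If $(m-1)\beta<s<\kappa$, all the coefficients are positive, so equality forces equality in \eqref{eq:welchmeasure} for every $\tau$. Summing over $|\tau|=k$ then gives $\|\int P^{\otimes k}\dd(\mu-\sigma)\|^2=0$ for every $k$. Therefore $\mu=\sigma$.

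Now let $s<\kappa$ and $s\notin\cW$. By Gindikin's theorem \cite[Theorems VII.3.1 and XIII.2.7]{FK}, the kernel $\det(\Sigma+\Sigma')^{-s/2}$, with $s>0$, is positive definite on the cone of positive definite $m\times m$ matrices only if $s\in\cW$. So there are matrices $\Sigma_i$ and real numbers $c_i$ with
\[
\sum_{i,j}c_ic_j\det(\Sigma_i+\Sigma_j)^{-s/2}<0 .
\]
Let $X$ be a standard Gaussian $r\times m$ matrix, and let $\mu_i$ be the law of the graph of $\varepsilon X\Sigma_i^{1/2}$. By \eqref{eq:chartmeasure}, $\mu_i$ has a bounded density with respect to $\sigma$. If $X'$ is an independent copy of $X$, then $X\Sigma_i^{1/2}-X'\Sigma_j^{1/2}$ has the law of $X(\Sigma_i+\Sigma_j)^{1/2}$. Lemma \ref{lem:chart} therefore gives
\[
\lim_{\varepsilon\to0}\varepsilon^{ms}\iint\Delta^{-s}\dd\mu_i\dd\mu_j=\Ex\bigl[\det(X^*X)^{-s/2}\bigr]\det(\Sigma_i+\Sigma_j)^{-s/2}.
\]
Dominated convergence applies because the factor $\Xi$ in that lemma tends to $1$ and is bounded by a polynomial in $X,X'$, while $\det(X^*X)^{-s'/2}$ is integrable for all $s'<\kappa$.

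Thus $\nu=\sum c_i\mu_i$ has negative energy for small $\varepsilon$. So does $\nu_0=\nu-\nu(\Gr)\sigma$, since $I_s[\nu_0]=I_s[\nu]-\nu(\Gr)^2I_s[\sigma]$. For small $a>0$, the probability measure $\sigma+a\nu_0$ has energy $I_s[\sigma]+a^2I_s[\nu_0]<I_s[\sigma]$.

For $s=\log$ the same argument applies with $\sum c_i=0$. Indeed, the kernel $-\log\det(\Sigma+\Sigma')$ is not conditionally positive definite, for otherwise Schoenberg's theorem would make $\det(\Sigma+\Sigma')^{-s/2}$ positive definite for all $s>0$.

(b) On $\cB$ we have $\cos^2\theta=\tr(PQ)/m$, so Proposition \ref{prop:transfer} applies to $g_k(t)=(1-t)^k$. The function $f_s$ is a series in the $g_k$, with positive coefficients for $k\ge1$. Together with Lemma \ref{lem:jensen}, this gives
\[
I_s[\mu]\ge\iint\cT f_s\dd\mu\dd\mu\ge\int f_s\dd\fb .
\]
Every Hopf measure attains this value, because $\Delta(P,Q)=|Q^\perp u|^m$ for $u\in S(P)$ when $P$ and $Q$ are isoclinic. This proves the formulas for $W_s$ and $W_{\log}$.

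Conversely, suppose that $\mu$ attains it. By Lemma \ref{lem:jensen} and continuity, any two elements of the support of $\mu$ are isoclinic, so their spheres are equal or disjoint. Moreover $\iint\cT g_k\dd\mu\dd\mu=\int g_k\dd\fb$ for all $k$. Let $\tilde\mu$ be the average, with respect to $\mu$, of the uniform measures on the spheres $S(P)$. Up to a constant factor, $\cT g_k(P,Q)$ is the mean of $(\operatorname{Re}\langle u,v\rangle)^{2k}$ over $S(P)\times S(Q)$. Arguing as in (a), we find that $\tilde\mu$ has the same even moments as the uniform measure on $S(\F^d)$. Both measures are even, so they coincide. The spheres of the support therefore cover $S(\F^d)$, and $\mu$ is a Hopf measure. \qed

\section{Lower bounds for the Riesz and logarithmic energies}\label{sec:lower}

For $s\in\cW$, let
\[
b_\tau(s)=\frac{(s/2)_\tau}{|\tau|!}\,\frac{C_\tau(I_m)}{D_\tau}\ge0,
\]
so that $\sum_\tau b_\tau(s)=I_s[\sigma]$. Put $t_i=1+\tau_i$ and $\Pi_\tau=t_1\cdots t_m$.

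\begin{lemma}\label{lem:welch}
For $s\in\cW$, every partition $\tau$ and every configuration $\omega_N$,
\begin{equation}\label{eq:welch}
\frac{(s/2)_\tau}{|\tau|!}\sum_{i\ne j}C_\tau(P_iP_j)\ge N^2\,b_\tau(s)\bigl(1-\min\{1,D_\tau/N\}\bigr).
\end{equation}
Moreover,
\begin{equation}\label{eq:sizes}
D_\tau\asymp\Pi_\tau^{n/2},\qquad b_\tau(s)\lesssim\Pi_\tau^{(s-\kappa)/2}\prod_{i=1}^mt_i^{-1-\beta(i-1)},
\end{equation}
and $b_{(j)}(\kappa)\asymp1/j$ for the one-row partitions $(j)$, $j\ge1$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:welchmeasure} to the normalized counting measure and remove the $N$ diagonal terms, each equal to $C_\tau(I_m)$. This bounds the left side of \eqref{eq:welch} below by $N^2b_\tau(s)(1-D_\tau/N)$. The left side is also nonnegative, which proves \eqref{eq:welch}.

For fixed real $a$ and $a'>0$ we have $|(a)_j|/(a')_j\lesssim(1+j)^{a-a'}$, and the bound is two-sided if $a>0$. With \eqref{eq:mean} this gives the estimate for $D_\tau$. With \eqref{eq:identity} and $d_\tau\lesssim\prod t_i^{\beta(m-i)}$, it bounds $b_\tau(s)$ by a product in which $t_i$ has exponent
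\[
\frac s2-1-\frac{\beta(m-1)}2+\beta(m-i)-\frac n2=\frac{s-\kappa}2-1-\beta(i-1).
\]
For one-row partitions every step is two-sided.
\end{proof}

The partitions that contribute in \eqref{eq:welch} thus lie in the hyperbolic cross $t_1\cdots t_m\lesssim N^{2/n}$.

\subsection{Proof of the lower bounds in Theorem \ref{thm:discrete}}

\subsubsection{The case $s<\kappa$}
Summing \eqref{eq:welch} gives
\[
E_s(\omega_N)\ge I_s[\sigma]N^2-N^2\sum_\tau b_\tau(s)\min\{1,D_\tau/N\}.
\]
Let $F(u)=u^{(s-\kappa)/2}\min\{1,u^{n/2}/N\}$. Since $0<\kappa-s<n$, we have, uniformly in $T\ge1$,
\[
\sum_{t_1\ge1}\frac{F(t_1T)}{t_1}\lesssim\int_0^\infty F(u)\frac{\mathrm{d}u}u\asymp N^{(s-\kappa)/n}.
\]
Take $T=t_2\cdots t_m$ and use \eqref{eq:sizes}. The remaining sums over $t_2,\dots,t_m$ converge, and the bound follows. \qed

\subsubsection{The case $s=\kappa$}
Let $\varepsilon=N^{-1/n}$ and $z=1-\varepsilon^2$. Multiply \eqref{eq:welch} by $z^{|\tau|}\le1$ and sum:
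\[
\frac{E_\kappa(\omega_N)}{N^2}\ge\sum_\tau b_\tau(\kappa)z^{|\tau|}-\sum_\tau b_\tau(\kappa)z^{|\tau|}\min\{1,D_\tau/N\}.
\]
We have $\min\{1,D_\tau/N\}\lesssim(\varepsilon^2\Pi_\tau)^{1/4}$. So the second sum is at most a constant times
\[
\sum_{t_1\ge1}\frac{(\varepsilon^2t_1)^{1/4}e^{-\varepsilon^2t_1}}{t_1}\ \prod_{i=2}^m\ \sum_{t_i\ge1}t_i^{-3/4-\beta(i-1)}=O(1).
\]
By \eqref{eq:binomial}, the first sum is $\iint\prod_i(1-z\cos^2\theta_i)^{-\kappa/2}$. Since $x_i\ge\Delta$, we have $1-z\cos^2\theta_i\le x_i^2(1+\varepsilon^2/\Delta^2)$. Hence the first sum is at least
\[
\iint_{\Delta>\varepsilon}\Delta^{-\kappa}\Bigl(1-\frac{m\kappa\,\varepsilon^2}{2\Delta^2}\Bigr)=A\log\frac1\varepsilon+O(1)=\frac An\log N+O(1),
\]
by Lemma \ref{lem:law}. \qed

\subsubsection{The case $s>\kappa$}
Here $s$ need not belong to $\cW$, so we use the expansion for the exponent $\kappa$. Suppose $x_1>0$, and take $z=1+x_1^2/2$ in \eqref{eq:binomial}. Then $1-z\cos^2\theta_i\ge x_i^2/2$. For every integer $k\ge1$ it follows that
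\[
\sum_{|\tau|\ge k}\frac{(\kappa/2)_\tau}{|\tau|!}C_\tau(PQ)\lesssim z^{-k}\Delta^{-\kappa}\lesssim(kx_1^2)^{-(s-\kappa)/2}\Delta^{-\kappa}\le k^{-(s-\kappa)/2}\Delta^{-s}.
\]
The resulting inequality is trivial if $x_1=0$. Choose $k\asymp N^{2/n}$ such that $D_{(j)}\le N/2$ for $j\le2k$. Keeping only the partitions $(j)$ with $k\le j\le2k$, Lemma \ref{lem:welch} gives
\[
E_s(\omega_N)\gtrsim k^{(s-\kappa)/2}N^2\sum_{j=k}^{2k}\frac1j\gtrsim N^{2+(s-\kappa)/n}.
\]
This proves the bound. \qed

\subsection{Proof of the lower bounds in the Hopf range}

Let $\Gr$ be of Hopf type, and let $0<s<\beta$ or $s=\log$. Given $\omega_N$, define a positive measure $\nu$ of mass $N-1$ on $[0,1]$ by
\[
\int f\dd\nu=\frac1N\sum_{i\ne j}\cT f(P_i,P_j).
\]
Lemma \ref{lem:jensen} and Proposition \ref{prop:transfer} give
\begin{equation}\label{eq:delsarte}
E_s(\omega_N)\ge N\int f_s\dd\nu,\qquad \int f\dd\nu\ge N\int f\dd\fb-f(0),
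\end{equation}
the latter for every continuous $f$ such that $f(\sin^2\theta)$ is positive definite on $\cB$.

We decompose the kernel into Gaussians, as is done in \cite{PS} for the Euclidean problem. Let $\ell=(V/N)^{1/n}$ and
\[
e_N(u)=\int e^{-ut/\ell^2}\dd(\nu-N\fb)(t),\qquad u>0.
\]
The kernel $e^{-\alpha\sin^2\theta}=e^{-\alpha}e^{\alpha\cos^2\theta}$ is positive definite for $\alpha>0$, so $e_N\ge-1$. Using also $\nu\ge0$, we get
\begin{equation}\label{eq:minorant}
e_N(u)\ge-\min\{1,Cu^{-n/2}\}.
\end{equation}
Put $a=ms/2$, so that $0<a<n/2$. The formulas
\[
t^{-a}=\frac1{\Gamma(a)}\int_0^\infty e^{-\alpha t}\alpha^{a-1}\dd\alpha,\qquad-\log t=\int_0^\infty(e^{-\alpha t}-e^{-\alpha})\frac{\mathrm{d}\alpha}\alpha
\]
turn the first inequality of \eqref{eq:delsarte} into
\begin{align}
E_s(\omega_N)&\ge W_sN^2+\frac{N\ell^{-2a}}{\Gamma(a)}\int_0^\infty e_N(u)u^{a-1}\dd u,\label{eq:gaussR}\\
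E_{\log}(\omega_N)&\ge W_{\log}N^2+mN\log\ell+\frac{mN}2\int_0^\infty\bigl(e_N(u)+e^{-u}\bigr)\frac{\mathrm{d}u}u .\label{eq:gaussL}
\end{align}
By \eqref{eq:minorant}, both integrands have integrable minorants independent of $N$. This proves the lower bounds in the first assertion of Theorem \ref{thm:hopf}.

For the exact constants we use the function $\Theta_\Lambda$ defined in \eqref{eq:theta}.

\begin{lemma}\label{lem:transplant}
Let $n\in\{2,8,24\}$. For any sequence of configurations $\omega_N$ and any $u>0$, we have $\liminf_Ne_N(u)\ge\Theta_{\Lambda_n}(u)$.
\end{lemma}

\begin{proof}
Let $f$ be the function given by Proposition \ref{prop:magic}. Let $\chi\ge0$ be a continuous radial function on $\R^n$ with compact support and $\int\chi^2=1$. For nearby $P,Q\in\cB$, write $z_QP=\ell^{-1}\exp_Q^{-1}P\in T_Q\cB$. For small $\ell$, define
\[
k_\ell(P,P')=\ell^{-n}\int_\cB\chi(z_QP)\,\chi(z_QP')\,f(z_QP-z_QP')\dd\mathrm{vol}(Q).
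\]
This kernel is continuous and invariant under isometries, so it is a function of $t=\sin^2\theta$. It is positive definite because $\hat f\ge0$. It vanishes for $\theta>C\ell$. Since the rescaled metric converges to the Euclidean one on bounded sets,
\[
k_\ell(P,P')=f(x)\,(\chi*\chi)(x)+o(1),\qquad|x|=\theta(P,P')/\ell,
\]
uniformly as $\ell\to0$.

We have $0\le\chi*\chi\le1$ and $f\le e^{-u|x|^2}$, and the Gaussian is bounded below on $|x|\le C$. Hence $k_\ell\le(1+o(1))e^{-ut/\ell^2}$ everywhere. Also $N\int k_\ell\dd\fb\to\int f\cdot(\chi*\chi)$. By \eqref{eq:delsarte},
\[
\liminf_N\int e^{-ut/\ell^2}\dd\nu\ge\int_{\R^n}f\cdot(\chi*\chi)-f(0).
\]
Replace $\chi$ by $L^{-n/2}\chi(\cdot/L)$ and let $L\to\infty$. The right side tends to $\hat f(0)-f(0)=\sum_{x\in\Lambda_n\setminus0}e^{-u|x|^2}$. Finally, $N\int e^{-ut/\ell^2}\dd\fb\to(\pi/u)^{n/2}$.
\end{proof}

Apply Fatou's lemma in \eqref{eq:gaussR} and \eqref{eq:gaussL}, and use \eqref{eq:epstein}. For $n\in\{2,8,24\}$ we obtain the lower bound in \eqref{eq:exact}, together with
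\begin{equation}\label{eq:loglower}
\cE_{\log}(N)\ge W_{\log}N^2-\frac mnN\log N+m\Bigl(\zeta_{\Lambda_n}'(0)+\frac{\log V}n\Bigr)N+o(N).
\end{equation}

\begin{remark}
The inequalities \eqref{eq:delsarte} also hold for $s=\beta$, and they give exact results for finite $N$. The linear programming bound on $\mathbb{S}^2$ is attained for $N=2,3,4,6,12$ \cite{CK}. Hence the Hopf fibers over the corresponding regular configurations minimize $E_s$ among all sets of $N$ planes in $\R^4$, for every $0<s\le1$.
\end{remark}

\subsection{Proof of Proposition \ref{prop:dpp}}

Let $\mathcal K$ be the kernel, so that $\mathcal K(P,P)=N$. The pair intensity is $N^2(1-\varphi)$, where $\varphi=|\mathcal K|^2/N^2$ satisfies $0\le\varphi\le1$ and $\iint\varphi=1/N$. Choose $t_N$ such that the set $\{\Delta\le t_N\}$ has measure $1/N$. Among all such $\varphi$, the integral $\iint\Delta^{-s}(1-\varphi)$ is smallest for the indicator of this set. Hence
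\[
\Ex[E_s(\omega_N)]\ge N^2\iint_{\Delta>t_N}\Delta^{-s}.
\]
Lemma \ref{lem:law} gives $t_N\asymp N^{-1/\kappa}$, and then the three estimates. \qed

\section{Upper bounds using Hopf fibrations}\label{sec:upperhopf}

We now restrict to configurations in $\cB$. There $E_s$ is the Riesz energy with exponent $p=ms\in(0,n)$ for the chordal distance $\sin\theta$, and $E_{\log}$ is $m$ times the corresponding logarithmic energy. Jittered sampling on $\cB$ (see \cite{ADGMS} or \cite[Corollary 4.8]{BGHM}) gives
\[
\cE_s(N)\le W_sN^2-cN^{1+p/n},\qquad\cE_{\log}(N)\le W_{\log}N^2-\frac mnN\log N+CN .
\]
The following proposition completes the proof of Theorem \ref{thm:hopf}.

\begin{proposition}\label{prop:lattice}
Let $\Gr$ be of Hopf type, $0<s<\beta$ and $p=ms$. For every lattice $\Lambda\subset\R^n$ of covolume one,
\[
\cE_s(N)\le W_sN^2+\zeta_\Lambda(p)V^{-p/n}N^{1+p/n}+o(N^{1+p/n}).
\]
\end{proposition}

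\begin{proof}
Fix $\eta>0$, $L\ge1$ and a smooth function $\psi\colon\R^n\to[0,1]$ supported in the open unit cube. Let $\bar N=(1+\eta)N$ and $\ell=(V/\bar N)^{1/n}$. As $N\to\infty$, we can find $(1-o(1))\bar N/L^n$ disjoint subsets of $\cB$ of the form $\exp_{Q_j}(\ell[0,L]^n)$, for suitable orthonormal frames at the points $Q_j$. To see this, cover all but an arbitrarily small part of $\cB$ by finitely many disjoint, almost isometric charts, and use a slightly dilated cubic grid in each.

For each $j$, independently, take a uniformly random translate of $\Lambda$. Keep each of its points $x$ independently with probability $\psi(x/L)J(\ell x)$, and map it to $\exp_{Q_j}(\ell x)$. Here $J$ is the Jacobian of the exponential map, and $J\le1$ because $\cB$ has positive curvature. The resulting intensity is at most $\bar N\sigma_\cB$. Add an independent Poisson process so that the total intensity is exactly $\bar N\sigma_\cB$. The number of points has variance $O(N)$.

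The pair intensity differs from $\bar N^2\sigma_\cB\otimes\sigma_\cB$ only through pairs coming from the same translate. Put $\Psi(x)=\int\psi(y)\psi(x+y)\dd y$. The expected energy is then
\[
W_s\bar N^2+\bar N\ell^{-p}\bigl(Z_L+o(1)\bigr),\qquad Z_L=\sum_{x\in\Lambda\setminus0}\frac{\Psi(x/L)}{|x|^p}-\int_{\R^n}\frac{\Psi(x/L)}{|x|^p}\dd x .
\]
We claim that $Z_L\to\Psi(0)\zeta_\Lambda(p)$ as $L\to\infty$. Indeed,
\[
Z_L=\frac1{\Gamma(p/2)}\int_0^\infty\Bigl(\sum_{x\in\Lambda\setminus0}e^{-u|x|^2}\Psi(x/L)-\int e^{-u|x|^2}\Psi(x/L)\dd x\Bigr)u^{p/2-1}\dd u .
\]
The bracket tends to $\Psi(0)\Theta_\Lambda(u)$. It is $O(u^{-n/2})$ for $u\ge1$, uniformly in $L$. It is $O(1)$ for $u\le1$ by Poisson summation, since $e^{-u|x|^2}\Psi(x/L)$ is the dilate by $\min\{L,u^{-1/2}\}\ge1$ of a function with bounded Schwartz seminorms. The claim follows from \eqref{eq:epstein}.

By Lemma \ref{lem:exactN},
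\[
\limsup_{N\to\infty}\frac{\cE_s(N)-W_sN^2}{N^{1+p/n}}\le(1+\eta)^{p/n-1}V^{-p/n}Z_L .
\]
Let $\eta\to0$, then $L\to\infty$, and finally $\Psi(0)=\int\psi^2\to1$.
\end{proof}

On $\Gr_{2,4}(\R)$ we also need the linear term of the logarithmic energy. Identify $\cB$ with the unit sphere $\mathbb{S}^2$, so that $\Delta=|y-y'|^2/4$. B\'etermin and Sandier \cite[Theorem 1.5]{BS} proved that the minimum of $-\sum_{i\ne j}\log|y_i-y_j|$ is at most
\[
\Bigl(\frac12-\log2\Bigr)N^2-\frac12N\log N+\Bigl(2\log2+\frac12\log\frac23+3\log\frac{\sqrt\pi}{\Gamma(1/3)}\Bigr)N+o(N).
\]
Doubling this and adding $N(N-1)\log4$, we obtain
\begin{equation}\label{eq:logupper}
\cE_{\log}(N)\le N^2-N\log N+N\log\frac{8\pi^3}{3\,\Gamma(1/3)^6}+o(N).
\end{equation}

\section{Computation of the pair intensity of the arithmetic ensemble}\label{sec:ensemble}

We return to an arbitrary Grassmannian. For an $r\times m$ matrix $X$, let $P_X\subset\F^m\oplus\F^r$ be its graph and let $h(X)=\det(I+X^*X)^{1/2}$. Almost every subspace is a graph, and in this chart
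\begin{equation}\label{eq:chartmeasure}
\mathrm{d}\sigma=c\,h(X)^{-\beta d}\dd X .
\end{equation}
For an $r\times m$ matrix $Z$, put $\Delta_0(Z)=\det(Z^*Z)^{1/2}$. Lemma \ref{lem:chart} states that
\begin{equation}\label{eq:Xi}
\Delta_0(X'-X)=\Xi\cdot\Delta(P_X,P_{X'}),\qquad1\le\Xi\le h(X)h(X').
\end{equation}

Let $\cO\subset M_r(\F)$ be the maximal order described in Appendix \ref{app:division}. It is a lattice, and $\|x\|:=|\det x|^\beta$ is a positive integer for every nonzero $x\in\cO$. Let $v_\cO$ be its covolume and let $H=\{g\in M_r(\F):\|g\|=1\}$. We write an element of $M_r(\F)$ as $(X|Y)$, where $X$ consists of the first $m$ columns. The block $Y$ is absent if $r=m$.

\begin{definition}\label{def:ensemble}
Let $\delta=\varepsilon^r>0$. Choose independently a number $\lambda$ with a fixed smooth density supported in $[1/2,1]$, a uniform $g\in H/\cO^\times$, and then a uniformly random translate of the lattice $\varepsilon\lambda g\cO$. Keep each point $(X|Y)$ of this translate independently with probability
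\[
\lambda^{\beta r^2}h(X)^{-\beta d}e^{-|Y|^2},
\]
where $|Y|$ is the Frobenius norm. The \emph{arithmetic ensemble} $\fX_\delta$ is the set of subspaces $P_X$ given by the points that are kept.
\end{definition}

Distinct points give distinct subspaces, because their difference is invertible.

\begin{remark}
Using such orders, and deleting rows or columns, is the standard way to build space-time codes with nonvanishing determinant \cite{Elia}. It already explains the scale $N^{-1/n}$. The $\asymp\delta^{-n}$ points of $\varepsilon\cO$ in the unit ball give subspaces with pairwise $\Delta\gtrsim\delta$, by \eqref{eq:Xi}. No configuration does better, since $x_1\ge\Delta$ and the $\delta$-neighborhood of $S(P)$ in $S(\F^d)$ has measure $\asymp\delta^n$. The random choices in Definition \ref{def:ensemble} are what allow us to compute the energy beyond its leading term.
\end{remark}

\subsection{A mean value formula}

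Disintegrate Lebesgue measure on $M_r(\F)$ as $\mathrm{d}x=\mathrm{d}\mu_u\dd u$, where $\mu_u$ is the $H$-invariant measure on $\{\|x\|=u\}$. By scaling,
\begin{equation}\label{eq:scaling}
\int F(cx)\dd\mu_u(x)=c^{n(1-r)}\int F\dd\mu_{c^nu},\qquad c>0.
\end{equation}
Let $\zeta_\cD(z)=\sum a_kk^{-z}$ be the zeta function \eqref{eq:hey}, and let $\rho>0$ be its residue at $z=r$. The next lemma is the analogue for $\cO$ of Siegel's formula \cite{Siegel}.

\begin{lemma}\label{lem:siegel}
For every Borel function $F\ge0$ on $M_r(\F)$,
\[
\Ex_g\sum_{x\in\cO\setminus0}F(gx)=\frac1{\rho\,v_\cO}\sum_{k\ge1}a_kk^{1-r}\int F\dd\mu_k .
\]
\end{lemma}

\begin{proof}
The group $\cO^\times$ acts freely on $\cO\setminus0$, with $a_k$ orbits in $\{\|x\|=k\}$. By unfolding, the orbit of $x$ contributes a fixed multiple of $\int_HF(gx)\dd g$. Since $H$ is unimodular and $x\in k^{1/n}H$, this is a fixed multiple of $\int F(k^{1/n}y)\dd\mu_1(y)=k^{1-r}\int F\dd\mu_k$. So the formula holds with some constant $c_1$ in place of $1/(\rho v_\cO)$.

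To find $c_1$, take $F(x)=F_0(\varepsilon x)$, with $F_0$ smooth and compactly supported in the invertible matrices, and let $\varepsilon\to0$. The left side is asymptotic to $\varepsilon^{-nr}v_\cO^{-1}\int F_0$, because $H/\cO^\times$ is compact. The right side equals $c_1\sum a_k\varphi(\varepsilon^nk)$, where $\varphi(u)=u^{1-r}\int F_0\dd\mu_u$. By Mellin inversion, this is asymptotic to $c_1\rho\,\varepsilon^{-nr}\int\varphi(u)u^{r-1}\dd u=c_1\rho\,\varepsilon^{-nr}\int F_0$.
\end{proof}

\subsection{The pair intensity}

Let $T=\lambda^{-n}|\det Y_0|^\beta$, where $Y_0$ is an independent $(r-m)\times(r-m)$ matrix whose real coordinates are independent standard Gaussian variables. The determinant is $1$ if $r=m$. Let $f_T$ be the density of $T$, which is smooth on $(0,\infty)$, and define
\begin{equation}\label{eq:G}
G(u)=\frac1\rho\sum_{k\ge1}a_kk^{1-r}\,\frac1uf_T\Bigl(\frac ku\Bigr),\qquad u>0 .
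\end{equation}
This function does not depend on $\delta$.

\begin{proposition}\label{prop:pair}
The ensemble $\fX_\delta$ has intensity $\bar N\sigma$, where $\bar N=c_2\delta^{-n}$ for a constant $c_2>0$. For every Borel function $\Phi\ge0$ on $\Gr\times\Gr$,
\[
\Ex\sum_{\substack{P,Q\in\fX_\delta\\P\ne Q}}\Phi(P,Q)=\bar N^2\iint\Phi\,g_\delta,\qquad g_\delta=G\bigl((\Xi\Delta/\delta)^\beta\bigr).
\]
\end{proposition}

\begin{proof}
Write $w=h^{-\beta d}$ and $c_3=\int e^{-|Y|^2}\dd Y$. The lattice $\varepsilon\lambda g\cO$ has covolume $\delta^n\lambda^{nr}v_\cO$. Hence the intensity in the chart is $c_3(\delta^nv_\cO)^{-1}w(X)\dd X$, which proves the first claim.

For the second, it suffices to take $\Phi$ continuous and compactly supported in the set of pairs of graphs with $\Delta>0$. Put
\[
F_0(Z)=\int\Phi(P_X,P_{X+Z})\,w(X)\,w(X+Z)\dd X .
\]
We have $\int e^{-|Y|^2-|Y+Y'|^2}\dd Y=c_3^2\gamma(Y')$, where $\gamma$ is the standard Gaussian density. Let $F(Z|Y')=F_0(Z)\gamma(Y')$. After averaging over the translation and the thinning, the expectation becomes
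\[
\frac{c_3^2}{\delta^nv_\cO}\,\Ex_{\lambda,g}\Bigl[\lambda^{nr}\sum_{x\in\cO\setminus0}F(\varepsilon\lambda gx)\Bigr].
\]
Let $u_0=(\varepsilon\lambda)^n=\delta^\beta\lambda^n$. By Lemma \ref{lem:siegel} and \eqref{eq:scaling}, this equals
\[
\Bigl(\frac{c_3}{\delta^nv_\cO}\Bigr)^2\frac1\rho\sum_ka_kk^{1-r}\,\Ex_\lambda\Bigl[u_0\int F\dd\mu_{ku_0}\Bigr].
\]
The last expectation is the value at $k$ of the continuous density of $\|(Z|Y')\|/u_0$, when $Z$ has the weight $F_0$ and $Y'$ is Gaussian.

Fix $Z$ of rank $m$. Then $|\det(Z|Y')|=\Delta_0(Z)|\det Y_0|$, where $Y_0$ is the component of $Y'$ orthogonal to the range of $Z$, again a standard Gaussian matrix. So $\|(Z|Y')\|/u_0$ has the law of $uT$ with $u=(\Delta_0(Z)/\delta)^\beta$, and its density at $k$ is $u^{-1}f_T(k/u)$. Summing over $k$ gives
\[
\Bigl(\frac{c_3}{\delta^nv_\cO}\Bigr)^2\int F_0(Z)\,G\bigl((\Delta_0(Z)/\delta)^\beta\bigr)\dd Z,
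\]
which is the claim, by \eqref{eq:Xi}.
\end{proof}

\begin{proposition}\label{prop:mellin}
For every $L>0$ we have $G(u)\lesssim u^L$ and $|G(u)-1|\lesssim u^{-L}$. Moreover,
\begin{equation}\label{eq:sign}
M(v)=\int_0^\infty(G(u)-1)\,u^{-v-1}\dd u<0\qquad\text{for }-(r-m+1)<v<0 .
\end{equation}
\end{proposition}

\begin{proof}
For $\operatorname{Re}v>0$, termwise integration in \eqref{eq:G} gives
\[
\tilde M(v):=\int_0^\infty G(u)u^{-v-1}\dd u=\rho^{-1}\zeta_\cD(r+v)\,\Ex[T^v].
\]
The variable $|\det Y_0|$ is a product of independent chi variables with $\beta j$ degrees of freedom, $1\le j\le r-m$. Hence $\Ex[T^v]=e(v)\prod_{j=1}^{r-m}\Gamma(\beta(v+j)/2)$, where $e(v)$ is a positive multiple of $2^{\beta(r-m)v/2}\,\Ex[\lambda^{-nv}]$. The function $e$ is entire, positive on $\R$ and rapidly decreasing in vertical strips. With $\xi(z)=\Gamma(\beta z/2)\zeta_\K(z)$, formula \eqref{eq:hey} yields
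\begin{equation}\label{eq:Mproduct}
\tilde M(v)=\frac{e(v)}\rho\prod_{j=1}^{r-m}\xi(v+j)\prod_{j=r-m+1}^{r}\zeta_\K(v+j)\prod_{j=1}^{r-1}(1-q_1^{-v-j})(1-q_2^{-v-j}).
\end{equation}

The only poles of $\xi$ are simple ones at $0$ and $1$, and $\zeta_\K$ has only a simple pole at $1$. So the first two products together have a simple pole at $v=0$, poles of order at most two at $v=-1,\dots,-(r-1)$, and no others. The last product has a double zero at each of $-1,\dots,-(r-1)$. Therefore the only pole of $\tilde M$ is $v=0$, with residue $1$.

Since $\tilde M$ decreases rapidly in vertical strips, we may move the contour in
\[
G(u)=\frac1{2\pi i}\int_{\operatorname{Re}v=L}\tilde M(v)u^v\dd v
\]
to $\operatorname{Re}v=-L$. This proves both estimates, and it shows that $M=\tilde M$ for $\operatorname{Re}v<0$.

It remains to find the sign. Let $v\in(-(r-m+1),0)$ be noninteger. Exactly one of the numbers $v+j$, $1\le j\le r$, lies in $(0,1)$, and the corresponding factor $\xi$ or $\zeta_\K$ is negative. The other factors $\xi$ are positive. The other factors $\zeta_\K$ have argument greater than $1$, so they are positive too. In the last product, the two factors with the same $j$ have the same sign. Hence $M(v)<0$.

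At $v=-k$ with $1\le k\le r-m$, the factors with $j=k$ and $j=k+1$ both have a pole. The double zero is cancelled exactly, so $M(-k)\ne0$. By continuity, $M(-k)<0$.
\end{proof}

\section{Expected energy of the arithmetic ensemble}\label{sec:energy}

Since $\Xi\ge1$, Proposition \ref{prop:mellin} gives, for every $L>0$,
\begin{equation}\label{eq:gbounds}
|g_\delta-1|\lesssim\min\{1,(\delta/\Delta)^L\},\qquad g_\delta\lesssim\min\{1,(\Xi\Delta/\delta)^L\}.
\end{equation}
By Proposition \ref{prop:pair} and Lemma \ref{lem:law}, for every Borel set $\Omega\subset\Gr$ and $\delta\le1$,
\begin{equation}\label{eq:variance}
\Var\#(\fX_\delta\cap\Omega)\le\bar N+\bar N^2\iint|g_\delta-1|\lesssim\bar N^2\delta^\kappa .
\end{equation}
Here we used $\bar N^{-1}\asymp\delta^n\le\delta^\kappa$.

\begin{proposition}\label{prop:energy}
As $\delta\to0$, the following hold.
\begin{enumerate}
\item[(a)] For $0<s<\kappa$, there is $B_s\in(0,\infty)$ such that
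\[
\iint\Delta^{-s}g_\delta=I_s[\sigma]+B_s\,M\Bigl(\frac{s-\kappa}\beta\Bigr)\delta^{\kappa-s}+o(\delta^{\kappa-s}).
\]
\item[(b)] We have $\iint\Delta^{-\kappa}g_\delta=A\log(1/\delta)+O(1)$.
\item[(c)] For $s>\kappa$ and $\Omega=\{P_X:h(X)\le2\}$, we have $\iint_{\Omega\times\Omega}\Delta^{-s}g_\delta\lesssim\delta^{\kappa-s}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $P_0$ be spanned by $e_1,\dots,e_m$, and let $Q_x$ be spanned by the vectors $(1-x_i^2)^{1/2}e_i+x_ie_{m+i}$. A uniform pair of subspaces can be written as $(UP_0,UQ_x)$, where $U$ is a Haar distributed isometry and $x$ is independent with density \eqref{eq:density}. Write $x'=(x_2,\dots,x_m)$ and $\Delta'=x_2\cdots x_m$. The sum $P_0+Q_x$ does not depend on $x$. By Lemma \ref{lem:chart}, for almost every $(U,x')$ the factor $\Xi$ therefore has a finite limit $\Xi_0\ge1$ as $x_1\to0$.

Consider $\iint\Delta^{-s}(g_\delta-1)$, and fix $L>\kappa$. On the region $x_1>1/2$ we have $\Delta\ge2^{-m}$, so it contributes $O(\delta^L)$. On the rest, substitute $x_1=\delta t/\Delta'$, so that $\Delta=\delta t$. The integral becomes
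\[
\delta^{\kappa-s}\int\!\!\int\!\!\int_0^\infty t^{\kappa-s-1}\bigl(G((\Xi t)^\beta)-1\bigr)\,q(x_1,x')\dd t\dd x'\dd U,
\]
where
\[
q(x_1,x')=\frac{c_0}{\Delta'}\prod_i(1-x_i^2)^{\beta/2-1}\prod_{i<j}(x_j^2-x_i^2)^\beta
\]
if $x_1<\min\{x_2,1/2\}$, and $q=0$ otherwise. Where $q\ne0$ we have $\prod_{j\ge2}(x_j^2-x_1^2)^\beta\le\Delta'$. So the integrand is bounded by a constant times the integrable function
\[
t^{\kappa-s-1}\min\{1,t^{-L}\}\prod_{j\ge2}(1-x_j^2)^{\beta/2-1}.
\]
Let $\delta\to0$ and substitute $u=(\Xi_0t)^\beta$. By dominated convergence, the triple integral tends to $B_sM((s-\kappa)/\beta)$, with
\[
B_s=\frac1\beta\int\!\!\int\Xi_0^{s-\kappa}\,q(0,x')\dd x'\dd U\in(0,\infty).
\]

(b) By Lemma \ref{lem:law} and the first bound in \eqref{eq:gbounds}, the region $\Delta>\delta$ contributes $A\log(1/\delta)+O(1)$. On the region $\Delta\le\delta$, use the second bound with $L=1/4$. Given $x$, each of $UP_0$ and $UQ_x$ is uniform. By \eqref{eq:Xi} and the Cauchy--Schwarz inequality,
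\[
\int\Xi^{1/4}\dd U\le\int h^{1/2}\dd\sigma .
\]
The right side is finite, because $\int h(X)^{-b}\dd X<\infty$ for $b>\beta(d-1)$. So this region contributes at most a constant times $\delta^{-1/4}\iint_{\Delta\le\delta}\Delta^{1/4-\kappa}=O(1)$.

(c) On $\Omega\times\Omega$ we have $\Xi\le4$, so $g_\delta\lesssim\min\{1,(\Delta/\delta)^s\}$. Now apply Lemma \ref{lem:law}.
\end{proof}

\subsection*{Proof of the upper bounds in Theorem \ref{thm:discrete}}

For $s\le\kappa$, choose $\delta$ so that $\bar N=2N$. Then $\delta\asymp N^{-1/n}$. By Proposition \ref{prop:pair}, \eqref{eq:variance} and Lemma \ref{lem:exactN},
\[
\cE_s(N)\le N^2\bigl(1+O(\delta^\kappa)\bigr)\iint\Delta^{-s}g_\delta .
\]
If $0<s<\kappa$, then $(s-\kappa)/\beta$ lies in the interval of \eqref{eq:sign}, and $\delta^\kappa=o(\delta^{\kappa-s})$. So Proposition \ref{prop:energy}(a) gives the upper bound in (a). Likewise, Proposition \ref{prop:energy}(b) gives the one in (b). For $s>\kappa$, argue in the same way with $\fX_\delta\cap\Omega$, where $\bar N\sigma(\Omega)=2N$, and use Proposition \ref{prop:energy}(c). \qed

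\subsection*{Proof of Theorem \ref{thm:G24}}

Here $\beta=\kappa=1$, $m=n=2$, $V=\pi$, and $\fb$ is the uniform law on $[0,1]$. Thus $W_s=1/(1-s)$ and $W_{\log}=1$. By \eqref{eq:Isigma}, $I_s[\sigma]=2/((1-s)(2-s))$, so $A=2$. The last two lines follow from Theorem \ref{thm:discrete}. The second follows from \eqref{eq:exact} and \eqref{eq:hexagonal}. For the first, \eqref{eq:hexagonal} shows that the bounds \eqref{eq:loglower} and \eqref{eq:logupper} agree. \qed

\section{Auxiliary results}\label{sec:auxiliary}

\begin{lemma}\label{lem:law}
As $t\to0$, the set $\{\Delta\le t\}$ has $\sigma\otimes\sigma$-measure $(A/\kappa)t^\kappa+O(t^{\kappa+1/2})$. Consequently, for $s<\kappa<s'$,
\[
\iint_{\Delta\le t}\Delta^{-s}\asymp t^{\kappa-s},\qquad\iint_{\Delta>t}\Delta^{-\kappa}=A\log\frac1t+O(1),\qquad\iint_{\Delta>t}\Delta^{-s'}\asymp t^{\kappa-s'}.
\]
\end{lemma}

\begin{proof}
In law, $\Delta=R_1R_2$ with independent factors, where $R_1^2$ is a beta variable with parameters $(\kappa/2,\beta m/2)$ and $\Ex[R_2^{-a}]<\infty$ for $a<\kappa+\beta$. For all $y>0$ we have $\Pr(R_1\le y)=cy^\kappa+O(y^{\kappa+1/2})$. Take $y=t/R_2$ and average. This gives the first claim with some constant in place of $A/\kappa$, and the definition of $A$ identifies that constant. The other claims follow by integration by parts.
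\end{proof}

\begin{lemma}\label{lem:chart}
Let $Z=X'-X$ have rank $m$, and let $\Pi$ be the orthogonal projector of $\F^r$ onto the complement of the range of $Z$. Then \eqref{eq:Xi} holds with
\[
\Xi=\frac{h(X)\,h(X')}{h(\Pi X)} .
\]
The projector $\Pi$ depends only on the subspace $P_X+P_{X'}$.
\end{lemma}

\begin{proof}
The volume spanned by the columns of $\left(\begin{smallmatrix}I&I\\X&X'\end{smallmatrix}\right)$, that is, the square root of their Gram determinant, is $h(X)h(X')\Delta$. Column operations turn this matrix into $\left(\begin{smallmatrix}I&0\\\Pi X&Z\end{smallmatrix}\right)$. Its two blocks of columns are orthogonal, so the volume also equals $h(\Pi X)\Delta_0(Z)$. The bounds on $\Xi$ follow from $1\le h(\Pi X)\le h(X)$. Finally, the range of $Z$ is the intersection of $P_X+P_{X'}$ with $0\oplus\F^r$.
\end{proof}

\begin{lemma}\label{lem:exactN}
Fix $s,\eta>0$. Let $\omega$ be a random finite configuration whose cardinality has mean $\bar N=(1+\eta)N$ and variance $v=o(N^2)$. Then
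\[
\cE_s(N)\le\frac{N^2}{\bar N^2}\Bigl(1+O\Bigl(\frac{N+v}{N^2}\Bigr)\Bigr)\Ex[E_s(\omega)].
\]
\end{lemma}

\begin{proof}
Let $k=\#\omega$. If $k\ge N$, averaging over the $N$-point subsets of $\omega$ gives $E_s(\omega)\ge k(k-1)\cE_s(N)/N^2$. By Chebyshev's inequality,
\[
\Ex\bigl[k(k-1)\mathbf 1_{k\ge N}\bigr]\ge\bar N^2-\bar N-N^2\Pr(k<N)\ge\bar N^2-\bar N-v/\eta^2 .
\]
Since $E_s\ge0$, the lemma follows by taking expectations.
\end{proof}

\appendix

\section{Lattices, division algebras and their zeta functions}\label{app}

\subsection{Euclidean lattices}

For a lattice $\Lambda\subset\R^n$ of covolume one, let
\begin{equation}\label{eq:theta}
\Theta_\Lambda(u)=\sum_{x\in\Lambda\setminus0}e^{-u|x|^2}-\Bigl(\frac\pi u\Bigr)^{n/2}.
\end{equation}
The usual continuation of the Epstein zeta function gives $\zeta_\Lambda(0)=-1$ and, for $0<a<n/2$,
\begin{equation}\label{eq:epstein}
\int_0^\infty\Theta_\Lambda(u)u^{a-1}\dd u=\Gamma(a)\zeta_\Lambda(2a),\qquad\int_0^\infty\bigl(\Theta_\Lambda(u)+e^{-u}\bigr)\frac{\mathrm{d}u}u=2\zeta_\Lambda'(0).
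\end{equation}
The second identity follows from the first by adding $\Gamma(a)$ and letting $a\to0$. For the hexagonal lattice,
\begin{equation}\label{eq:hexagonal}
\zeta_{\Lambda_2}(2s)=6\Bigl(\frac{\sqrt3}2\Bigr)^s\zeta(s)L(s,\chi_{-3}),\qquad2\zeta_{\Lambda_2}'(0)=\log\frac{8\pi^2}{3\,\Gamma(1/3)^6},
\end{equation}
where $\chi_{-3}$ is the nontrivial character modulo $3$. The derivative is computed from $L(0,\chi_{-3})=\frac13$ and $L'(0,\chi_{-3})=\log\frac{\Gamma(1/3)}{\Gamma(2/3)}-\frac13\log3$.

The following result is the linear programming form of the universal optimality of $\Lambda_n$. It is proved in \cite{CKMRV} for $n=8,24$, and in \cite[Lemma 6.2]{OpenAI} for $n=2$; see also \cite[Proposition 4.1]{FP}. The Fourier transform is normalized so that $\hat f(0)=\int f$.

\begin{proposition}\label{prop:magic}
Let $n\in\{2,8,24\}$ and $u>0$. There is a real radial Schwartz function $f$ on $\R^n$ such that $f(x)\le e^{-u|x|^2}$, $\hat f\ge0$ and
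\[
\hat f(0)-f(0)=\sum_{x\in\Lambda_n\setminus0}e^{-u|x|^2}.
\]
\end{proposition}

\subsection{Division algebras}\label{app:division}

Let $\K=\Q$ if $\F=\R$, and $\K=\Q(i)$ if $\F=\C$. The Dedekind zeta function $\zeta_\K$ is $\zeta(z)$ or $\zeta(z)L(z,\chi_{-4})$. In both cases it is negative on $(0,1)$ and positive on $(1,\infty)$. By the functional equation, $\xi(z)=\Gamma(\beta z/2)\zeta_\K(z)$ has simple poles at $0$ and $1$ and no others. It is negative on $(0,1)$ and positive on $\R\setminus[0,1]$.

Fix two finite primes of $\K$, with norms $q_1$ and $q_2$. There is a central division algebra $\cD$ of degree $r$ over $\K$ with local invariants $1/r$ and $-1/r$ at these primes that splits at all other places \cite[\S32]{Reiner}. In particular $\cD\otimes_\Q\R\cong M_r(\F)$, and the reduced norm corresponds to the determinant. A maximal order $\cO\subset\cD$ is a lattice in $M_r(\F)$, and its nonzero elements have nonzero integral reduced norm. We use three classical facts.
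\begin{enumerate}
\item (Hey; see \cite{Kleinert}.) The unit group $\cO^\times$ is discrete and cocompact in $H=\{g:|\det g|=1\}$.
\item (Eichler; see \cite[\S34]{Reiner}.) Every left ideal of $\cO$ is principal, since $\K$ has class number one and $\cD$ splits at infinity. Hence the number $a_k$ of left ideals of index $k^r$ equals the number of orbits $\cO^\times x\subset\cO$ with $|\det x|^\beta=k$.
\item (Hey; see \cite{LV}.) For $\operatorname{Re}z>r$,
\begin{equation}\label{eq:hey}
\zeta_\cD(z):=\sum_{k\ge1}\frac{a_k}{k^z}=\prod_{j=0}^{r-1}\zeta_\K(z-j)\prod_{j=1}^{r-1}(1-q_1^{j-z})(1-q_2^{j-z}).
\end{equation}
Indeed, the Euler factor at a split prime of norm $q$ is $\prod_{j=0}^{r-1}(1-q^{j-z})^{-1}$, and at each of the two ramified primes it is $(1-q_i^{-z})^{-1}$.
\end{enumerate}

\end{document}
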